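\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\title{$L^2$ formulation and global well-posedness\\ of multidimensional Temple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: multidimensional systems of conservation laws, level sets, Temple class, entropy solutions, maximal monotone operator

\medskip
\noindent AMS classification: 35L65, 35L45, 47H05

\section*{Abstract}

We extend Brenier's $L^2$ formulation of scalar conservation laws \cite{Br2} to a class of fully coupled systems in any space dimension, the Temple systems with commuting Jacobians. We consider initial data whose Riemann invariants are monotone and have Lipschitz level sets. For them we construct global entropy solutions, in which curved shocks and rarefactions of all families may form and interact. These solutions are unique and $L^1$ stable among all entropy solutions, monotone or not. They are the limits of the vanishing viscosity method and of the Lax--Friedrichs scheme. In general the amplitude of the data must be small. For an explicit subclass this restriction disappears, and the level sets evolve by a semigroup of contractions in every $L^p$, generated in $L^2$ by a maximal monotone operator.

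\section{A short review of multidimensional systems}

Consider $m$ conservation laws in $1+d$ space variables $(y,x)\in\R\times\R^d$:
\begin{equation}\label{system}
\partial_t u+\partial_y Q_0(u)+\sum_{k=1}^d\partial_{x_k}Q_k(u)=0,
\qquad u(t,y,x)\in\R^m .
\end{equation}
The Cauchy problem is globally well posed when $m=1$ \cite{Kr}. It is also well posed when $d=0$, for strictly hyperbolic systems and data of small variation \cite{Gl,BLY,BB}.

Much less is known when $m\ge2$ and $d\ge1$. Isolated shock fronts and rarefaction waves exist for short times \cite{Ma,Al}. Entropy solutions of the Euler equations need not be unique \cite{CDK}. Estimates in $L^1$ or $BV$ are possible only if the Jacobians $Q_k'$ commute \cite{Brn,Ra}. Even in the commuting class the problem is largely open. Dafermos \cite{Da} obtained $L^p$ bounds for $m=2$. Frid and LeFloch \cite{FL} proved a conditional uniqueness theorem for regular $BV$ solutions, without constructing them. The global well-posedness results known to us concern systems whose principal part contains an autonomous scalar law, such as the Keyfitz--Kranzer system \cite{ABD}. Even for that system, bounded data may lead to ill-posedness \cite{Bre}, and the total variation may blow up \cite{DL}.

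Brenier \cite{Br2} proposed to take the level sets of the solution as the unknowns. For $m=1$ they solve a subdifferential equation, whose flow is a contraction in $L^2$, and in fact in every $L^p$. His motivation came from multidimensional systems, although he doubted that general systems would admit so simple a formulation. For systems in one space dimension, Jourdain and Reygner \cite{JR} obtained the corresponding $L^p$ stability in the diagonal case with monotone data.

We show here that the level-set approach gives a global theory for a class of multidimensional systems in which no equation decouples. These are the commuting systems whose Riemann invariants have flat level sets in state space. In one dimension they were introduced by Temple \cite{Te} and studied in \cite{Se,He,BG}. We do not assume genuine nonlinearity. Existence is restricted to monotone data, but the competing solutions in the uniqueness and stability statements are arbitrary.

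Several ingredients are borrowed. The level sets, the convex constraint and the two-step scheme are adapted from \cite{Br1,Br2}. The piecewise affine entropies are those of \cite{Se,He}. Weights that count approaching waves go back to \cite{Gl,BLY}. The main new points are a weighted comparison principle, which keeps the level sets Lipschitz through all interactions, and a local functional to which Kruzhkov's doubling of variables applies in any dimension.

\section{Temple systems revisited}

\subsection{The systems and their entropy solutions}

Let $B\subset\R^m$ be a compact box, and let $w\mapsto U(w)$ be a smooth diffeomorphism defined near $B$. The fluxes are smooth near $U(B)$. We write
$$
\partial_i=\partial/\partial w_i,\qquad r_i=\partial_iU,\qquad \hat w_i=(w_j)_{j\ne i},\qquad \sigma_{ij}=\sgn(i-j).
$$
The point $(a,\hat w_i)$ is obtained from $w$ by replacing $w_i$ with $a$. We make three assumptions throughout.

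\medskip\noindent
(A1) The $r_i$ are common eigenvectors of the Jacobians:
$$
Q_0'(U)r_i=\lambda_i(w)r_i,\qquad Q_k'(U)r_i=\mu_{ik}(w)r_i .
$$
(A2) Each set $U(\{w\in B:\ w_i=a\})$ lies in an affine hyperplane.

\medskip\noindent
(A3) Set $\mu_i=(\mu_{ik})_k\in\R^d$ and $L=\max_i\max_B|\mu_i|$. The numbers $\kappa,\gamma>0$ satisfy
$$
\min_B\lambda_{i+1}-\max_B\lambda_i\ \ge\ \gamma+8\kappa L,\qquad 1\le i<m .
$$

Such $\kappa$ and $\gamma$ exist whenever the system is uniformly strictly hyperbolic in the $y$ direction. The number $\kappa$ will bound the slopes of the initial level sets. Positive constants $C$ and $c_0$ depend only on the system, $B$, $\kappa$ and $\gamma$. We set
$$
T_i=(1,\lambda_i,\mu_i),\qquad \Lambda=\max_i\max_B|(\lambda_i,\mu_i)|,\qquad
\QQ(u)=(u,Q_0(u),\dots,Q_d(u)).
$$
The operators $\Div$ and $\nabla$ act on $(t,y,x)$, so that (\ref{system}) reads $\Div\QQ(u)=0$. The time component of a vector of $\R^{2+d}$ carries the superscript $0$.

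By (A2), each curve $a\mapsto U(a,\hat w_i)$ lies in $m-1$ independent hyperplanes and is therefore straight. We fix a smooth factorization
$$
r_i(w)=g_i(w)\,e_i(\hat w_i),\qquad g_i>0 .
$$
Let $\ell_i(a)$ be a nonzero covector, smooth in $a$, normal to the hyperplane in (A2). Then $\ell_i(w_i)r_j(w)=0$ for $j\ne i$. Hence $\theta_i(w)=\ell_i(w_i)e_i(\hat w_i)$ never vanishes, and we may take it positive. For $v\in B$ and $(c,\hat v_i)\in B$, define
\begin{equation}\label{E}
\begin{split}
E_i(c,v)&=\ell_i(c)\big[\QQ(U(v))-\QQ(U(c,\hat v_i))\big]\\
&=\theta_i(c,\hat v_i)\int_c^{v_i}(g_iT_i)(s,\hat v_i)\,ds .
\end{split}
\end{equation}
By (A1), the term $\ell_i(c)\QQ(U(c,\hat v_i))$ does not depend on $\hat v_i$. So $E_i^0(c,\cdot)$ is an affine function of $u=U(v)$, and it has the sign of $v_i-c$. Its absolute value is a convex entropy, which is Kruzhkov's entropy when $m=1$.

\begin{Definition}\label{defentropy}
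Let $v(t,y,x)$ and $v^0(y,x)$ be measurable and valued in $B$. We call $U(v)$ an entropy solution with initial value $U(v^0)$ if it is a weak solution of (\ref{system}) and
\begin{equation}\label{entropy}
\int_{t>0}\sgn(v_i-c)\,E_i(c,v)\cdot\nabla\varphi+\int_{t=0}|E_i^0(c,v^0)|\,\varphi\ \ge0
\end{equation}
for all $i$, all $c$ and all nonnegative $\varphi\in C_c^\infty(\R^{2+d})$. A measure-valued entropy solution is a measurable family $\nu_{t,y,x}$ of probability measures on $B$ for which (\ref{entropy}) holds after the first integrand is averaged against $\nu$.
\end{Definition}

\subsubsection{Example}\label{example}

Let $u$ be the vector of coefficients of the polynomial $P(a)=\prod_j(a-w_j)$, whose roots range over disjoint intervals. Choose any smooth functions $G_0,\dots,G_d$ of one variable. Let $-Q_k(u)$ be the polynomial of degree less than $m$ that interpolates $G_k$ at the roots of $P$. The set $\{w_i=a\}$ lies in the hyperplane $P(a)=0$. Differentiating the interpolation conditions gives (A1), and the eigenvalues are the divided differences $G_k[w_1,\dots,w_m,w_i]$. For $m=1$ we get every scalar law.

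For $m=2$, $G_0=-a^3$, $G_1=a^4$, $s=w_1+w_2$ and $p=w_1w_2$, we get
\begin{equation}\label{leroux}
\begin{split}
&\partial_ts-\partial_y(s^2-p)+\partial_x(s^3-2sp)=0,\\
&\partial_tp-\partial_y(sp)+\partial_x(s^2p-p^2)=0 .
\end{split}
\end{equation}
Here, with $\{i,j\}=\{1,2\}$,
$$
\lambda_i=-2w_i-w_j,\qquad \mu_i=3w_i^2+2w_iw_j+w_j^2 .
$$
Each velocity depends on both invariants, and describes a parabola as $w_i$ varies. Thus the system is neither triangular nor one-dimensional in disguise.

\subsection{A subdifferential system in $L^2$}

Let $B_0\subset B$ be a box and let $\omega$ be the sum of the lengths of its sides. After a translation of $w$ we have $B_0=\prod_i\overline{I_i}$, with $I_i=(0,\omega_i)$. We use the following objects.

\medskip\noindent
1) The cone $K$ of nondecreasing functions in $L^2(I_i)$, and its normal cone
$$
\partial K(Y)=\Big\{R\in L^2(I_i):\ \int R\,(Z-Y)\,da\le0\ \text{ for all }Z\in K\Big\}.
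$$
Elements of $K$ are taken right-continuous.

\medskip\noindent
2) The convex set $\KK_\kappa$ of all $Y=(Y_1,\dots,Y_m)$ such that $Y_i(a,x)$ is $\kappa$-Lipschitz in $x\in\R^d$ for each $a$, and is bounded and nondecreasing in $a\in I_i$ for each $x$.

\medskip\noindent
3) The function $w$ whose level sets are the graphs $y=Y_i(t,a,x)$:
\begin{equation}\label{level}
w_i(t,y,x)=\int_{I_i}H\big(y-Y_i(t,a,x)\big)\,da,\qquad H=1_{(0,\infty)} .
\end{equation}

\noindent
4) The state $w^{[i]}(t,a,x)\in B_0$ carried by the level $a$ of the family $i$:
$$
w^{[i]}_i=a,\qquad w^{[i]}_j=w_j\big(t,Y_i(t,a,x),x\big)\quad(j\ne i).
$$

The level-set formulation of (\ref{system}) is the system, for $i=1,\dots,m$,
\begin{equation}\label{inclusion}
0\in g_i(w^{[i]})\Big(\partial_tY_i+\mu_i(w^{[i]})\cdot\nabla_xY_i-\lambda_i(w^{[i]})\Big)+\partial K(Y_i).
\end{equation}

\begin{Definition}\label{def}
A solution of (\ref{inclusion}) with initial value $Y^0$ is a map $t\ge0\mapsto Y(t)\in\KK_{2\kappa}$ with $Y(0)=Y^0$, which is Lipschitz in $t$ uniformly in $(a,x)$ and satisfies (\ref{inclusion}) for almost every $(t,x)$.
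\end{Definition}

We write $\|Y\|_p^p=\sum_i\int|Y_i|^p\,da\,dx$, with the usual convention for $p=\infty$. The variable $x$ ranges over $\R^d$, or over the torus $\T^d$ if the data are periodic.

\begin{Proposition}\label{prop}
There is $\omega_0>0$, depending only on the system, $B$, $\kappa$ and $\gamma$, with the following property. If $\omega\le\omega_0$, then (\ref{inclusion}) has a unique solution for each $Y^0\in\KK_\kappa$. Any two such solutions satisfy
\begin{equation}\label{Lp}
\|Y(t)-\tilde Y(t)\|_p\le C\,\|Y^0-\tilde Y^0\|_p,\qquad t\ge0,\quad 1\le p\le\infty .
\end{equation}
\end{Proposition}

\subsection{The main result}

We call a function $f$ \emph{$\kappa$-monotone} if, after a change on a null set,
$$
f(y',x')\ge f(y,x)\quad\text{whenever}\quad y'-y>\kappa|x'-x| .
$$
For smooth $f$ this means $|\nabla_xf|\le\kappa\,\partial_yf$. In general $f$ may jump across countably many Lipschitz graphs. Let $D_r\subset\R^{1+d}$ be the ball of radius $r$ about any fixed centre.

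\begin{Theorem}\label{main}
Assume (A1)--(A3) and $\omega\le\omega_0$. Let $w^0$ be valued in $B_0$. Suppose that, for each $i$, either $w_i^0$ or $-w_i^0$ is $\kappa$-monotone. Then the following statements hold.

1) System (\ref{system}) has a global entropy solution $u=U(w)$ in $C([0,\infty);L^1_{loc})$ with initial value $u^0=U(w^0)$. It satisfies the entropy inequality for every convex $C^1$ entropy. The functions $\pm w_i(t)$ are $2\kappa$-monotone, with the same signs as at $t=0$.

2) Let $\tilde u$ be any entropy solution, with any initial value $\tilde u^0$ valued in $U(B)$. Then, for all $r>0$ and almost all $t>0$,
\begin{equation}\label{L1}
\int_{D_r}|\tilde u(t)-u(t)|\,dy\,dx\le C\int_{D_{r+\Lambda t}}|\tilde u^0-u^0|\,dy\,dx .
\end{equation}
The same holds for measure-valued entropy solutions, with the integrand on the left averaged against $\nu$. In particular, $u$ is the only entropy solution with initial value $u^0$.

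3) If $w^0$ is given by (\ref{level}) for some $Y^0\in\KK_\kappa$, then $w$ is given by (\ref{level}) for the solution $Y$ of (\ref{inclusion}).
\end{Theorem}

\subsubsection{Remark}

For $m=2$ the slopes need not be small. Suppose that the two velocities $(\lambda_i,\mu_i)$ differ at a reference state. A rotation and a Galilean transformation make $\mu_1=\mu_2=0$ there. Then (A3) holds for any given $\kappa$ on a small enough box. So the level sets may be arbitrary Lipschitz graphs in the direction of the relative velocity, provided the amplitude is small in terms of their slope.

\subsubsection{Remark}

No compatibility is required between the discontinuities of the data, and they may cross each other. For instance, the theorem applies to multidimensional Riemann data that are constant on sectors and satisfy its monotonicity and amplitude conditions. By uniqueness, the solution is then self-similar.

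\subsection{A second result}

Consider the following additional condition.

\medskip\noindent
(A4) The map $U$ is affine in each $w_i$ separately, $\sum_iw_i$ is an affine function of $u$, and $\partial_j\lambda_i\le0$ for $j\ne i$.

\medskip\noindent
Under (A4) we take $g_i=1$ and $e_i=r_i$. The first two requirements hold for all the systems of Example \ref{example}. The third holds, for instance, if $G_0=-a^{m+1}$, whatever $G_1,\dots,G_d$ are. This includes (\ref{leroux}). For this $G_0$, data that increase with $y$ are compressive in that direction in every family.

\begin{Theorem}\label{second}
Assume (A1)--(A4). Then Proposition \ref{prop} holds with $B_0=B$, without any restriction on $\omega$. So does Theorem \ref{main}, for data whose components $w_i^0$ are all $\kappa$-monotone. Moreover, the flow of (\ref{inclusion}) maps $\KK_\kappa$ into itself, preserves the componentwise order, and satisfies
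\begin{equation}\label{contraction}
\|Y(t)-\tilde Y(t)\|_p\le\|Y^0-\tilde Y^0\|_p,\qquad t\ge0,\quad 1\le p\le\infty .
\end{equation}
\end{Theorem}

\subsubsection{Remark}

Take periodic data. By (\ref{contraction}), the flow extends to a continuous semigroup of contractions on a closed convex subset of the Hilbert space $\prod_iL^2(I_i\times\T^d)$. Every such semigroup is generated by a maximal monotone operator \cite[Chapter IV]{Brz}. Thus the Hilbertian structure found in \cite{Br2} for $m=1$ persists for coupled systems such as (\ref{leroux}).

\subsubsection{Remark}

The $L^p(I_i)$ norm of $Y_i-\tilde Y_i$ is the Monge--Kantorovich distance of order $p$ between the measures $\partial_yw_i$ and $\partial_y\tilde w_i$. So (\ref{Lp}) and (\ref{contraction}) are multidimensional counterparts, for our systems, of the estimates in \cite{BBL,JR}.

\section{Proofs}

We first solve (\ref{inclusion}) by a time-discrete scheme. We then show that any solution of (\ref{inclusion}) defines an entropy solution, and we compare it with all other entropy solutions. The two theorems are treated together. We set
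$$
c_i^-=\min_B\lambda_i-2\kappa L,\qquad c_i^+=\max_B\lambda_i+2\kappa L,
$$
so that (A3) reads
\begin{equation}\label{gap}
c_{i+1}^--c_i^+\ge\gamma+4\kappa L .
\end{equation}

\subsection{The cone of nondecreasing functions}

The facts in this subsection are standard. We write $I$ for one of the $I_i$.

\begin{Lemma}\label{cone}
Let $Y\in K$ be bounded, let $R\in L^2(I)$ and let $M(a)=\int_0^aR$. Then $R\in\partial K(Y)$ if and only if $M\ge0$, $\int_IR=0$, and $Y$ is constant on each component of $\{M>0\}$. In that case:

(i) $R\in\partial K(\Theta\circ Y)$ for every continuous nondecreasing $\Theta$;

(ii) $\int_I\psi(a,Y(a))R(a)\,da\le0$ for every bounded Borel function $\psi$ that is nondecreasing in its first argument.
\end{Lemma}

\begin{proof}
Let $R\in\partial K(Y)$. The choices $Z=Y\pm1$ and $Z=Y+1_{a\ge c}$ give $\int R=0$ and $M\ge0$. The choices $Z=0$ and $Z=2Y$ give $\int M\,dY=-\int RY=0$. Conversely, the three conditions give $\int R(Z-Y)=-\int M\,dZ\le0$ for bounded $Z\in K$, and such $Z$ are dense in $K$.

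Statement (i) follows from this characterization. For (ii), note that $R=0$ almost everywhere on $\{M=0\}$. On a component $J$ of $\{M>0\}$ we have $Y=y_J$, and the integral over $J$ equals $-\int_JM\,d_a\psi(a,y_J)\le0$.
\end{proof}

Let $g$ be a weight bounded above and below by positive constants, and let $\Pi_g$ be the projection onto $K$ in $L^2(g\,da)$. Then
\begin{equation}\label{projection}
Z=\Pi_gF\iff Z\in K\ \text{ and }\ g\,(F-Z)\in\partial K(Z).
\end{equation}
The map $\Pi_g$ preserves order. Indeed, let $F\le F'$ have projections $Z$ and $Z'$. Test their inequalities with $\min(Z,Z')$ and $\max(Z,Z')$ respectively, and add. This gives $\int g\,(F'-F+Z-Z')(Z-Z')_+\le0$, so that $Z\le Z'$.

\subsection{A time-discrete approximation}

Let $h>0$ be a small time step. Set
$$
H_h(s)=\frac1{1+e^{-s/\sqrt h}},\qquad \rho=H_h' .
$$
The function $\rho$ is even, $0<\rho\le h^{-1/2}$, and $|\rho'|\le h^{-1/2}\rho$. Consequently
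\begin{equation}\label{harnack}
\tfrac12\rho(s)\le\rho(s')\le2\rho(s)\qquad\text{if }|s-s'|\le\sqrt h/2 .
\end{equation}
Given $Y\in\KK_{2\kappa}$, we define its successor $Y^+$ in two steps.

\subsubsection*{Predictor step}

For each $i$, $a$ and $x$, the number $Y_i^*=Y_i^*(a,x)$ and the state $b\in B_0$ are defined by
\begin{equation}\label{predictor}
\begin{split}
&Y_i^*=Y_i\big(a,x-h\mu_i(b)\big)+h\lambda_i(b),\\
&b_i=a,\qquad b_j=\int_{I_j}H_h\big(Y_i^*-Y_j(a',x)\big)\,da'\quad(j\ne i).
\end{split}
\end{equation}
This is a fixed point equation for $Y_i^*$, with Lipschitz constant at most $C\sqrt h<1$. It has a unique solution, which is measurable in $(a,x)$.

\subsubsection*{Projection step}

For each $x$ we set
\begin{equation}\label{corrector}
Y_i^+(\cdot,x)=\Pi_g\,Y_i^*(\cdot,x),\qquad g=g_i(b).
\end{equation}
The function $Y_i^*$ lies between $Y_i+hc_i^-$ and $Y_i+hc_i^+$, and these two functions belong to $K$. Since $\Pi_g$ preserves order, we get
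\begin{equation}\label{speed}
hc_i^-\le Y_i^*-Y_i\le hc_i^+,\qquad hc_i^-\le Y_i^+-Y_i\le hc_i^+ .
\end{equation}
The scheme commutes with translations in $x$. To iterate it, we must control the slopes of $Y^+$.

\subsection{Stability of the scheme}\label{stability}

\subsubsection*{Small amplitude}

Slopes can grow when level sets of different families cross. We measure the amount of crossing that has already occurred by
$$
P_i[Y](a,x)=\sum_{j\ne i}\int_{I_j}H_h\Big(\sigma_{ij}\big(Y_i(a,x)-Y_j(a',x)\big)\Big)\,da'\ \in[0,\omega].
$$

\begin{Lemma}\label{onestep}
There is a constant $A$, depending only on the system, $B$, $\kappa$ and $\gamma$, such that the following holds if $A\omega\le1$ and $h$ is small. Let $Y,\tilde Y\in\KK_{2\kappa}$ and $0<\varepsilon\le h$. If
$$
|\tilde Y_i-Y_i|\le\varepsilon\,(1+AP_i[Y])
$$
for all $i$, $a$ and $x$, then, for all $i$, $a$ and $x$,
$$
|\tilde Y_i^+-Y_i^+|\le\varepsilon\,(1+AP_i[Y^+]).
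$$
\end{Lemma}

\begin{proof}
Fix $i$ and set
$$
S(a,x)=\sum_{j\ne i}\int_{I_j}\rho\big(Y_i(a,x)-Y_j(a',x)\big)\,da' .
$$

\emph{Growth of the weight.} Let $|z|\le hL$. By (\ref{speed}), (\ref{gap}) and the Lipschitz bound on $Y$,
$$
\sigma_{ij}\big(Y_i^+(a,x)-Y_j^+(a',x)\big)\ge\sigma_{ij}\big(Y_i(a,x-z)-Y_j(a',x-z)\big)+\gamma h .
$$
Both differences are within $Ch$ of $Y_i(a,x)-Y_j(a',x)$. So (\ref{harnack}) gives
\begin{equation}\label{gain}
P_i[Y^+](a,x)\ge P_i[Y](a,x-z)+\tfrac12\gamma h\,S(a,x).
\end{equation}

\emph{Predictor.} Tildes denote the quantities built from $\tilde Y$. By (\ref{predictor}),
\begin{equation}\label{diff}
|\tilde Y_i^*-Y_i^*|(a,x)\le|\tilde Y_i-Y_i|\big(a,x-h\mu_i(b)\big)+Ch\,|\tilde b-b| .
\end{equation}
We have $|\tilde Y_j-Y_j|\le2\varepsilon$ for all $j$. Hence
$|\tilde b-b|\le Ch^{-1/2}(|\tilde Y_i^*-Y_i^*|+2\varepsilon)$,
and (\ref{diff}) gives $|\tilde Y_i^*-Y_i^*|\le3\varepsilon$ for small $h$. The arguments of $H_h$ in $b_j$ and $\tilde b_j$ therefore differ by at most $5\varepsilon$. Both are within $Ch$ of $Y_i(a,x)-Y_j(a',x)$. Using (\ref{harnack}) again, we get the sharper bound
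\begin{equation}\label{coeff}
|\tilde b-b|+|g/\tilde g-1|\le C\varepsilon S .
\end{equation}
Now (\ref{diff}), the hypothesis, and (\ref{gain}) with $z=h\mu_i(b)$ yield
\begin{equation}\label{star}
|\tilde Y_i^*-Y_i^*|\le\varepsilon\,(1+AP_i[Y^+])-\big(\tfrac12A\gamma-C\big)\varepsilon hS .
\end{equation}

\emph{Projection.} Fix $x$ and set $Z^\pm=Y_i^+\pm\varepsilon(1+AP_i[Y^+])$. The weight $P_i[Y^+]$ depends on $a$ only through $Y_i^+(a,x)$. So $Z^\pm=\Theta^\pm\circ Y_i^+$, where
$$
(\Theta^\pm)'\ge1-\varepsilon A\omega h^{-1/2}>0 .
$$
By (\ref{corrector}) and Lemma \ref{cone}(i), we have $g\,(Y_i^*-Y_i^+)\in\partial K(Z^\pm)$. In view of (\ref{projection}), this means that
$$
Z^\pm=\Pi_{\tilde g}F^\pm,\qquad F^\pm=Z^\pm+\frac g{\tilde g}\,(Y_i^*-Y_i^+).
$$
By (\ref{speed}) and (\ref{coeff}),
$$
\pm(F^\pm-Y_i^*)\ge\varepsilon\,(1+AP_i[Y^+])-C\varepsilon hS .
$$
The constants $C$ do not depend on $A$. If $A$ is large enough, (\ref{star}) gives $F^-\le\tilde Y_i^*\le F^+$. Applying $\Pi_{\tilde g}$, we obtain $Z^-\le\tilde Y_i^+\le Z^+$.
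\end{proof}

Let $Y^0\in\KK_\kappa$, and suppose that the iterates $Y^0,\dots,Y^n$ belong to $\KK_{2\kappa}$. Apply the lemma successively to these iterates and their translates by $z$, with $\varepsilon=\kappa|z|\le h$. We find
$$
|Y_i^{n+1}(a,x+z)-Y_i^{n+1}(a,x)|\le2\kappa|z| .
$$
So the scheme is defined for all $n$ and stays in $\KK_{2\kappa}$. Next, take two data in $\KK_\kappa$, and cut the segment joining them into pieces of length at most $h$ in the sup norm. The lemma, applied to each piece, gives
\begin{equation}\label{sup}
\|Y^n-\tilde Y^n\|_\infty\le2\,\|Y^0-\tilde Y^0\|_\infty .
\end{equation}

\subsubsection*{Arbitrary amplitude under (A4)}

Set $\Gamma_{ij}=\partial_j\log\theta_i$ for $j\ne i$. By (A1), $\partial_i[\QQ(U)]=r_i\otimes T_i$. Apply $\ell_i(w_i)$ to the identity $\partial_j(r_i\otimes T_i)=\partial_i(r_j\otimes T_j)$. Since $\partial_jr_i=\partial_ir_j$ and $\theta_i=\ell_i(w_i)r_i$, we get
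$$
\partial_jT_i=\Gamma_{ij}\,(T_j-T_i).
$$
Together with $\partial_j\lambda_i\le0$ and (A3), this implies
\begin{equation}\label{sign}
\sigma_{ij}\Gamma_{ij}\ge0,\qquad \partial_j\lambda_i+2\kappa|\partial_j\mu_i|\le0 .
\end{equation}

By the second inequality, $Y_i(a,x-h\mu_i(b))+h\lambda_i(b)$ is nonincreasing in each $b_j$, $j\ne i$. Also, $b_j$ decreases when $Y_j$ increases. So the contraction whose fixed point is $Y_i^*$ depends monotonically on $Y$, and so does its fixed point. The projection is now $\Pi_1$, which does not depend on $Y$. Hence the scheme preserves order.

The scheme also commutes with the addition of a common constant to all the $Y_i$. Therefore (\ref{sup}) holds with constant $1$. By translation invariance, the scheme preserves $\KK_\kappa$.

\subsection{Convergence of the scheme}\label{convergence}

Let $Y^h(t)$ interpolate the $Y^n$ linearly between the times $nh$. These functions are monotone in $a$, locally bounded, and Lipschitz in $(t,x)$, uniformly in $h$. By the theorems of Helly and Ascoli, a subsequence converges locally uniformly in $(t,x)$, for all $a$ outside a countable set. The limit $Y$ takes its values in $\KK_{2\kappa}$ and satisfies $c_i^-\le\partial_tY_i\le c_i^+$.

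For $i\ne j$, the function $t\mapsto Y_i(t,a,x)-Y_j(t,a',x)$ is strictly monotone, by (\ref{gap}). So it vanishes at most once. Let $b^h$ be the state in (\ref{predictor}), taken piecewise constant in time. It follows that $b^h\to w^{[i]}$ almost everywhere.

For $nh<t<(n+1)h$, the projection step says that
\begin{equation}\label{discrete}
g_i(b^h)\Big(\lambda_i(b^h)-\partial_tY_i^h+\Delta^h[\mu_i(b^h)]\Big)\in\partial K(Y_i^{n+1}),
\end{equation}
where
$$
\Delta^h[\mu]=\frac{Y_i^n(a,x-h\mu)-Y_i^n(a,x)}h .
$$
If $\mu$ is constant, then $\Delta^h[\mu]\to-\mu\cdot\nabla_xY_i$ weakly-$*$ in $L^\infty$. The same is then true when $\mu(t,a,x)$ is measurable and takes finitely many values. Since $|\Delta^h[\mu]-\Delta^h[\mu']|\le2\kappa|\mu-\mu'|$, we conclude that
$$
\Delta^h[\mu_i(b^h)]\to-\mu_i(w^{[i]})\cdot\nabla_xY_i\quad\text{weakly-}* .
$$

Multiply (\ref{discrete}) by $\varphi(t,x)(Z(a)-Y_i^{n+1})$, where $Z\in K$ and $\varphi\ge0$ is a test function. Integrate and pass to the limit. Letting $Z$ run through a countable dense subset of $K$, we obtain (\ref{inclusion}) for almost every $(t,x)$.

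This proves existence. Along a common subsequence for two initial data, the estimates of Section \ref{stability} pass to the limit. Under (A4), so does the preservation of order.

\subsection{From level sets to entropy solutions}\label{toentropy}

From now on $Y$ is any solution in the sense of Definition \ref{def}, and $w$ is given by (\ref{level}). Clearly $w\in C([0,\infty);L^1_{loc})$, and each $w_i(t)$ is $2\kappa$-monotone. Set
$$
N_j=(-\partial_tY_j,\,1,\,-\nabla_xY_j),\qquad R_j=(g_jT_j)(w^{[j]})\cdot N_j .
$$
Then (\ref{inclusion}) states that $R_j\in\partial K(Y_j)$.

\begin{Lemma}\label{chain}
Almost everywhere, $c_j^-\le\partial_tY_j\le c_j^+$ and
\begin{equation}\label{transversal}
\sigma_{ij}\,T_i(v)\cdot N_j\ge\gamma\qquad\text{for all }v\in B,\ i\ne j .
\end{equation}
Let $\Phi:B\to\R^{2+d}$ be of class $C^1$, or of the form $\sgn(w_i-c)\Psi(w)$ with $\Psi\in C^1$ and $\Psi=0$ for $w_i=c$. Then, for each test function $\varphi$ supported in $t>0$,
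\begin{equation}\label{rule}
\langle\Div\Phi(w),\varphi\rangle=\sum_j\int\varphi(t,Y_j,x)\,\partial_j\Phi(w^{[j]})\cdot N_j\,da\,dx\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. By Fubini's theorem, for almost every $(t,x)$, the function $\partial_tY_j$ is therefore essentially constant on each interval of $a$ on which $Y_j$ is constant.

Apply Lemma \ref{cone} to $R_j$. Where $M=0$, we have $\partial_tY_j=\lambda_j-\mu_j\cdot\nabla_xY_j$. On a component $J$ of $\{M>0\}$, the identity $\int_JR_j=0$ shows that $\partial_tY_j$ is a weighted average of the same expression. This gives the bounds on $\partial_tY_j$. Since $\lambda_i(v)-\mu_i(v)\cdot\nabla_xY_j$ lies in $[c_i^-,c_i^+]$, inequality (\ref{transversal}) follows from (\ref{gap}). The bounds also show that, for $i\ne j$, we have $Y_i(t,a,x)\ne Y_j(t,a',x)$ almost everywhere.

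Next let $F(w)=\prod_{j\in\mathcal J}F_j(w_j)$ be a nonconstant monomial, with $F_j(0)=0$. Since $Y_j$ is monotone in $a$,
$$
F_j(w_j)=\int_{I_j}F_j'(a)H(y-Y_j(a))\,da .
$$
Therefore
$$
F(w)=\int H\Big(y-\max_{j\in\mathcal J}Y_j(a_j)\Big)\prod_{j\in\mathcal J}F_j'(a_j)\,da_j .
$$
Almost everywhere the maximum is attained at a single index $j$. There the gradient of the Heaviside factor is $N_j\,\delta(y-Y_j(a_j))$. Integration in the other variables $a_k$ produces the factors $F_k(w_k^{[j]})$. This proves (\ref{rule}) for polynomial $\Phi$, and by density for $\Phi\in C^1$.

Finally, replace $\sgn$ by a smooth function that agrees with it outside $(-\eta,\eta)$ and has slope at most $2/\eta$. The resulting functions converge uniformly to $\sgn(w_i-c)\Psi$, and their gradients are bounded. For $j\ne i$ the derivatives $\partial_j$ converge everywhere, because $\partial_j\Psi=0$ on $w_i=c$. The derivative $\partial_i$ converges for $w_i\ne c$, so that only $a=c$ is excluded in (\ref{rule}). Dominated convergence ends the proof.
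\end{proof}

Let $\eta(u)$ be a convex $C^1$ entropy, and let $\Phi$ consist of $\eta$ and its fluxes. By (A1),
$$
\partial_j\Phi(w^{[j]})\cdot N_j=\eta'\big(U(w^{[j]})\big)e_j\;R_j .
$$
For fixed $\hat w_j$, the point $U(a,\hat w_j)$ moves along a line in the direction $e_j(\hat w_j)$. So $\eta'(U(a,\hat w_j))e_j(\hat w_j)$ is nondecreasing in $a$. The components of $w^{[j]}$ other than the $j$-th depend on $a$ only through $Y_j$. Thus (\ref{rule}) and Lemma \ref{cone}(ii) give $\Div\Phi(w)\le0$.

Taking $\eta$ affine, we see that $U(w)$ is a weak solution. The same argument applies to $\Phi=\sgn(w_i-c)E_i(c,w)$, with $\eta'=\sgn(w_i-c)\ell_i(c)$. Since $w$ is continuous in time, (\ref{entropy}) follows. So $U(w)$ is an entropy solution.

\subsection{Comparison with arbitrary entropy solutions}\label{comparison}

For $w\in B_0$ and $v\in B$, define
$$
\Psi_i(w,v)=\frac{E_i(w_i,v)}{\theta_i(w)},\qquad s_i=\sgn(v_i-w_i),\qquad
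\Phi(w,v)=\sum_iW_i(w)\,s_i\,\Psi_i(w,v).
$$
Under (A4) we take $W_i=1$. In the case of small amplitude we take
$$
W_i(w)=2-A'\sum_{j\ne i}\sigma_{ij}w_j ,
$$
where $A'$ is a large constant and $A'\omega\le1$. In both cases $1\le W_i\le3$, and $W_i$ does not depend on $w_i$. Write $\Phi=(\Phi^0,\Phi')$. By (\ref{E}), $\Phi$ is Lipschitz and
\begin{equation}\label{equivalence}
c_0|v-w|\le\Phi^0\le C|v-w|,\qquad|\Phi'|\le\Lambda\Phi^0 .
\end{equation}
For fixed $w$, the function $\Phi(w,\cdot)$ is a positive combination of the entropy pairs in (\ref{entropy}). The next lemma gives the corresponding property in the other variable.

\begin{Lemma}\label{constant}
For every constant $v\in B$, we have $\Div\Phi(w,v)\le0$ in $t>0$.
\end{Lemma}

\begin{proof}
By (\ref{rule}) and Lemma \ref{cone}(ii), it suffices to prove that
\begin{equation}\label{goal}
\partial_j\Phi\cdot N_j\le W_j\,\sgn(a-v_j)\,R_j .
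\end{equation}
Here derivatives act on $w$, and all functions are evaluated at $w=w^{[j]}$. For $i\ne j$, set $\Gamma_{ij}=\partial_j\log\theta_i$ and $X_i=\sigma_{ij}s_i\Psi_i\cdot N_j$. By (\ref{E}) and (\ref{transversal}),
\begin{equation}\label{X}
\partial_j\Psi_i=-\Gamma_{ij}\Psi_i,\qquad X_i=|\Psi_i\cdot N_j|\ge c_0|v_i-w_i| .
\end{equation}

\emph{Small amplitude.} If $\hat v_j=\hat w_j$, then $\Psi_j=\int_{w_j}^{v_j}(g_jT_j)(s,\hat w_j)\,ds$, and so $\partial_j\Psi_j=-g_jT_j(w)$. Since $\Psi_j$ is smooth, for general $v$ we have
$$
W_js_j\,\partial_j\Psi_j\cdot N_j\le W_j\sgn(a-v_j)R_j+C\sum_{i\ne j}|v_i-w_i| .
$$
For $i\ne j$ and large $A'$, (\ref{X}) gives
$$
s_i\,\partial_j(W_i\Psi_i)\cdot N_j=-(A'+\sigma_{ij}W_i\Gamma_{ij})X_i\le-(A'-C)\,c_0\,|v_i-w_i| .
$$
The constants do not depend on $A'$. Summing over $i$ gives (\ref{goal}) once $A'$ is large enough.

\emph{Under (A4).} Let $\ell$ be the constant gradient of $\sum_iw_i$ with respect to $u$, so that $\ell r_j=1$ for all $j$. The covectors $\ell_i(w_i)/\theta_i(w)$ form the basis dual to $(r_i)$. Their sum is therefore $\ell$. Since $E_i(w_i,v)=\ell_i(w_i)[\QQ(U(v))-\QQ(U(w))]$, we get
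$$
\sum_i\Psi_i=\ell\big[\QQ(U(v))-\QQ(U(w))\big].
$$
Differentiating this identity gives $\partial_j\Psi_j=-T_j-\sum_{i\ne j}\partial_j\Psi_i$. Hence
$$
\partial_j\Phi\cdot N_j=\sgn(a-v_j)R_j+\sum_{i\ne j}(s_i-s_j)\,\partial_j\Psi_i\cdot N_j .
$$
By (\ref{sign}) and (\ref{X}),
$$
s_i\,\partial_j\Psi_i\cdot N_j=-\sigma_{ij}\Gamma_{ij}X_i=-|\partial_j\Psi_i\cdot N_j| .
$$
So each term of the last sum is nonpositive, and (\ref{goal}) holds.
\end{proof}

We can now fix $\omega_0=1/\max(A,A')$.

Let $\nu$ be a measure-valued entropy solution with initial value $U(v^0)$. We double the variables, as in \cite{Kr,Di}. Write $\xi=(t,y,x)$. Let $\varphi\ge0$ be a test function and let $\zeta\ge0$ be a mollifier supported in $t>0$. Set $\psi(\xi,\xi')=\varphi(\xi)\zeta(\xi'-\xi)$.

For fixed $\xi'$, use $\psi(\cdot,\xi')$ in (\ref{entropy}) for the pair $\Phi(w(\xi'),\cdot)$. For fixed $\xi$ with $t\ge0$, the function $\psi(\xi,\cdot)$ is supported in positive times. Use it in Lemma \ref{constant}, and average in $v$ against $\nu_\xi$. Integrate the two inequalities in the remaining variable and add them. The derivatives of $\zeta$ cancel.

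Now let $\zeta$ tend to the Dirac mass. Since $\Phi$ is Lipschitz and $w\in C([0,\infty);L^1_{loc})$, we obtain
\begin{equation}\label{kato}
\int_{t>0}\big\langle\nu,\Phi(w,\cdot)\big\rangle\cdot\nabla\varphi+\int_{t=0}\Phi^0(w^0,v^0)\,\varphi\ \ge0 .
\end{equation}
Let $\varphi$ approximate the indicator function of the truncated cone with base $D_{r+\Lambda t}$ and top $D_r$. By (\ref{equivalence}) the lateral terms have the favourable sign, and (\ref{L1}) follows.

\subsection{End of the proofs}

Two solutions of (\ref{inclusion}) with the same initial value define entropy solutions, by Section \ref{toentropy}. These coincide, by Section \ref{comparison}. Hence the solution of (\ref{inclusion}) is unique, and it is the limit of the scheme. This proves Proposition \ref{prop} and the statements on $Y$ in Theorem \ref{second}, except for the estimates with $p<\infty$. Those are proved in the Appendix. It also proves Theorem \ref{main}, and its version under (A4), for data of the form (\ref{level}).

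Consider now general data. Replacing $w_i$ by $-w_i$ preserves (A1)--(A3) and Definition \ref{defentropy}. So we may assume that all the $w_i^0$ are $\kappa$-monotone, taking the worst constants over the finitely many choices of signs. For $n\ge1$ set
$$
Y_i^{0,n}(a,x)=n-\big|\{y\in(-n,n):\ w_i^0(y,x)>a\}\big| .
$$
Then $Y^{0,n}\in\KK_\kappa$, and the function associated with it by (\ref{level}) equals $w^0$ almost everywhere in $|y|<n$. Let $u^n$ be the corresponding solution. By (\ref{L1}), the $u^n$ coincide on any bounded set of $(t,y,x)$ as soon as $n$ is large. Their common value is the required solution, since all the stated properties are local. \qed

\section{Viscous and numerical approximations}

We consider two classical approximations of (\ref{system}). The first is
\begin{equation}\label{viscous}
\Div\QQ(u^\varepsilon)=\varepsilon\Delta_{y,x}u^\varepsilon,\qquad u^\varepsilon(0)=u^0 .
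\end{equation}
The second is the Lax--Friedrichs scheme. Take a Cartesian grid of mesh $\varepsilon$, with edge vectors $z_0,\dots,z_d$, and a time step $\tau\varepsilon/(d+1)$. Here $\tau>0$ is fixed and $\tau\Lambda\le1$. Starting from the cell averages of $u^0$, set
\begin{equation}\label{LF}
u^{n+1}(z)=\frac1{2(d+1)}\sum_{k=0}^d\sum_\pm\big(u^n\mp\tau Q_k(u^n)\big)(z\pm z_k).
\end{equation}
We do not claim that either method preserves monotonicity. Because uniqueness holds among measure-valued solutions, a uniform bound is enough for convergence.

\begin{Corollary}
For the data of Theorem \ref{main} or Theorem \ref{second}, the solutions of (\ref{viscous}) and of (\ref{LF}) converge to $u$ in $L^1_{loc}([0,\infty)\times\R^{1+d})$ as $\varepsilon\to0$.
\end{Corollary}

\begin{proof}
By (\ref{E}), the set $U(B)$ lies in the convex polyhedron bounded by the $2m$ hyperplanes attached to the faces of $B$. Its boundary lies in the boundary of that polyhedron. By connectedness the two sets coincide. Also by (\ref{E}), we may write $E_i(c,\cdot)=\eta\,(1,V)$, where $\eta$ is affine in $u$ and $V=(V_0,\dots,V_d)$ satisfies $|V|\le\Lambda$.

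On each face of $U(B)$, the normal is a left eigenvector of all the $Q_k'$. Hence $U(B)$ is invariant for (\ref{viscous}) \cite{CCS}, and $u^\varepsilon$ exists globally. From $\Div(\eta(1,V))=\varepsilon\Delta\eta$ and Kato's inequality, we get $\Div(|\eta|(1,V))\le\varepsilon\Delta|\eta|$.

For the scheme, (\ref{LF}) gives
$$
\eta^{n+1}(z)=\frac1{2(d+1)}\sum_{k,\pm}\big((1\mp\tau V_k^n)\,\eta^n\big)(z\pm z_k),
$$
and all the coefficients are nonnegative. So $U(B)$ is invariant, and the same relation holds with $|\eta|$ in place of $\eta$ and $\le$ in place of equality.

In both cases, multiply the inequality by a nonnegative test function and move the derivatives or differences onto it. We find that every Young measure generated as $\varepsilon\to0$ is a measure-valued entropy solution with initial value $u^0$. By (\ref{L1}) it is the Dirac mass at $u$. This implies strong convergence.
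\end{proof}

\section{Related equations}

For small amplitudes, the construction of solutions to (\ref{inclusion}) uses only (A3). It therefore applies to any diagonal system
$$
\partial_tw_i+\lambda_i(w)\partial_yw_i+\mu_i(w)\cdot\nabla_xw_i=0,
$$
conservative or not, and to any smooth positive weights $g_i$. The weights select the shock speeds. Assumptions (A1) and (A2) are what identify the result with an entropy solution.

Our theorems do not cover gas dynamics, and there are structural reasons for this. Estimate (\ref{L1}) includes the case of a constant $u$, and such an estimate forces the Jacobians to commute \cite{Brn,Ra}. If shock and rarefaction curves do not coincide, the merging of two shocks creates waves of the other families, and one cannot expect monotonicity to persist. Finally, we have not proved existence for non-monotone data. A characteristic of one family may then cross the waves of another family arbitrarily often, and the weights $P_i$ and $W_i$ have no bounded substitute that we know of. The examples of \cite{Bre,DL}, which concern closely related commuting systems, suggest that some restriction on the data is needed.

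\section{Appendix: proof of the $L^p$ estimates}

For $p=\infty$, estimate (\ref{Lp}) follows from Sections \ref{stability} and \ref{convergence}. The constant is $C_\infty=2$ in general, and $C_\infty=1$ under (A4).

\subsubsection*{The case $p=1$}

By (\ref{level}), for each $(t,x)$,
$$
\int_{I_i}|Y_i-\tilde Y_i|\,da=\int_\R|w_i-\tilde w_i|\,dy .
$$
Letting $r\to\infty$ in (\ref{L1}) gives (\ref{Lp}) for $p=1$, with some constant $C_1$. It holds for all $t$, because both solutions are continuous in time. For periodic data the solutions are periodic, by uniqueness. We then use (\ref{kato}) on $\R\times\T^d$ instead.

Under (A4) we can take $C_1=1$, by the argument of Crandall and Tartar \cite{CT}. Suppose that $\|Y^0-\tilde Y^0\|_1<\infty$. Let $Z$ be the solution with initial value $\max(Y^0,\tilde Y^0)\in\KK_\kappa$. Then $Z\ge Y$ and $Z\ge\tilde Y$. Since $Z\ge Y$, the norm $\|Z(t)-Y(t)\|_1$ is the integral of the difference of the densities $\sum_iw_i$ of the two solutions. By (A4) this density satisfies a conservation law. The differences of the densities and of their fluxes are integrable, by the estimate just proved. So this norm is constant in time, and
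$$
\|(\tilde Y(t)-Y(t))_+\|_1\le\|Z(t)-Y(t)\|_1=\|(\tilde Y^0-Y^0)_+\|_1 .
$$
Exchanging $Y$ and $\tilde Y$ and adding the two inequalities gives $C_1=1$.

\subsubsection*{Intermediate exponents}

For $s>0$, let $Z^s$ be the solution with initial value
$$
\max\big(Y^0-s,\ \min(\tilde Y^0,\,Y^0+s)\big)\in\KK_\kappa .
$$
Compare $Z^s$ with $Y$ in $L^\infty$, and with $\tilde Y$ in $L^1$. This gives
$$
\sum_i\int\big(|Y_i(t)-\tilde Y_i(t)|-C_\infty s\big)_+\le C_1\sum_i\int\big(|Y_i^0-\tilde Y_i^0|-s\big)_+ .
$$
For $1<p<\infty$, multiply by $p(p-1)s^{p-2}$ and integrate over $s>0$. The result is
$$
\|Y(t)-\tilde Y(t)\|_p^p\le C_1C_\infty^{p-1}\,\|Y^0-\tilde Y^0\|_p^p ,
$$
which proves (\ref{Lp}) and (\ref{contraction}). \qed

\end{document}
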